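# SECOND-ORDER KEPLER MAP AND ANGULAR MOMENTUM DIFFUSION OF THE CLASSICAL HYDROGEN ATOM IN AN ELECTROMAGNETIC FIELD

Claude

*Autonomous unpublished manuscript*

*The changes of energy, angular momentum and pericenter direction of the three-dimensional hydrogen atom over one revolution are derived in closed form to second order in the field strength. They hold for any polarization, with an error bound that is uniform across the ionization threshold. It is proved that the second-order term destroys the approximate integral of the first-order map, so that in an arbitrarily weak field the angular momentum can follow any itinerary allowed by symmetry in the cases treated.*

## 1. Introduction

The classical hydrogen atom in a monochromatic field is usually studied with the Kepler map, which gives the change of the orbit over one revolution [1–3]. Alaburda, Gontis and Kaulakys [4] calculated the energy and angular momentum changes of the two-dimensional atom to first order in the field. Canonical first-order maps were constructed in [5, 6], but they fail near the ionization threshold [6]. At first order the amplitude of the energy kick is an approximate integral of motion, which ties the two-dimensional atom to the one-dimensional model [3].

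Here the map near the threshold is obtained to second order, in three dimensions and with a proved remainder (Theorem 1). It is then used to prove Arnold diffusion of the angular momentum, in an optimal number of revolutions (Theorem 2).

Quasiclassical level shifts and multiphoton rates are reviewed in [7], and a second-order separatrix map for hyperbolic systems is given in [8]. The idea of producing diffusion by alternating two scattering maps comes from the restricted three-body problem [9–11]. In the atom these two maps are mutually inverse at first order, so the second order is essential. We know of no earlier derivation of formulas (20)–(22) or of Theorem 2.

## 2. Atom in monochromatic field near the threshold

We use the scaled energy $E$ and the scaled field strength $f=F/\omega^{4/3}$ of [4], so that the field frequency is 1:

$$H=\tfrac12\mathbf p^2+U(\mathbf r)+f\,\boldsymbol\alpha(t)\cdot\mathbf r,\qquad U=-1/r,\qquad \boldsymbol\alpha=\operatorname{Re}(\boldsymbol\epsilon e^{it}).\tag{1}$$

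Here $\boldsymbol\epsilon$ is a complex unit vector. Collisions are continued by the usual reflection.

The quiver motion is removed by the Kramers–Henneberger transformation [12], followed by a gauge transformation with the function $f\dot{\boldsymbol\alpha}\cdot\nabla U$:

$$\mathbf R=\mathbf r-f\boldsymbol\alpha,\qquad \mathbf P=\mathbf p-f\dot{\boldsymbol\alpha}-fU''(\mathbf R)\dot{\boldsymbol\alpha},\tag{2}$$

where $U''$ is the Hessian. The Hamiltonian becomes $\frac12\mathbf P^2+U(\mathbf R)+V$, with

$$V=fV_1+f^2V_2+O(f^3R^{-4}),\quad V_1=\mathbf P\cdot U''\dot{\boldsymbol\alpha},\quad V_2=\tfrac12\boldsymbol\alpha\cdot U''\boldsymbol\alpha+\tfrac12|U''\dot{\boldsymbol\alpha}|^2.\tag{3}$$

Let $y=(\theta,E,\lambda)$ be the elements of the Kepler orbit through $(\mathbf R,\mathbf P)$. Here $\theta$ is the time of pericenter passage, and $\lambda=(\mathbf e_1,\mathbf L)$ consists of the unit Runge–Lenz vector and the angular momentum. These are smooth coordinates near $E=0$, also at $\mathbf L=0$. One has $\{E,\theta\}=1$, and both $E$ and $\theta$ commute with $\lambda$. The equations of motion are $\dot y=\{y,V_t\}$, where $V_t$ is $V$ at time $t$ expressed through the elements.

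Denote by $y_j$ the elements at the $j$-th apocenter ($\mathbf R\cdot\mathbf P=0$), with $\theta_j$ referring to the next pericenter. If the electron does not reach another apocenter, $E_{j+1}$ and $\lambda_{j+1}$ denote the limits as $t\to\infty$. We assume

$$-\delta\le E_j<0,\qquad f\le\delta\ll1,$$

and let $\lambda_j$ range over a fixed compact set, on which all constants may depend.

### 2.1. Motion far from the nucleus

For large $R$, eq. (3) gives $|\dot E|+|\dot\lambda|=O(fR^{-3})$ and $\ddot R\le-1/(2R^2)$. The second inequality implies $\dot R^2\ge1/R-1/R_{\max}$, where $R_{\max}=\infty$ for an escaping electron. Over an excursion into the region $R\ge R_0$ we therefore have

$$\int(|\dot E|+|\dot\lambda|)\,dt=O(fR_0^{-3/2}).\tag{4}$$

Thus the limits above exist. Moreover, *$E_{j+1}$ and $\lambda_{j+1}$ depend continuously on the initial data, whether or not the electron returns*. Indeed, the motion up to $R=R_0$ is continuous in the data, and the remaining change is uniformly small. The electron returns exactly when $E_{j+1}<0$, because $E<0$ at an apocenter and $\lim E=\lim \mathbf P^2/2\ge0$ on an escaping orbit.

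Put $\tau=t-\theta$. By Kepler scaling, $|\tau|^{-2/3}\mathbf R$ and $|\tau|^{1/3}\mathbf P$ are smooth functions of $|\tau|^{2/3}E$, $|\tau|^{-1/3}\mathbf L$ and $\mathbf e_1$. Hence

$$\partial_E^k\partial_\theta^l\partial_\lambda^nV_t=O\big(f|\tau|^{-2+2k/3-l}\big),\qquad|\tau|\ge1,\tag{5}$$

provided that $E|\tau|^{2/3}\le1$ and, for $E<0$, that $|\tau|$ is at most half a period. The same bound holds for each term of (3), with its own power of $f$.

Take $T=c\delta^{-3/2}$ with a small constant $c$. By (4) and (5), the motion outside $|\tau|\le T$ changes $(E,\lambda)$ by $O(f\delta^{3/2})$. It changes $\theta$ by $O(f\delta^{1/2})$, apart from the period that is added at the apocenter.

### 2.2. Passage through the pericenter

Suppose first that $L$ is bounded away from zero. Let $\varphi$ be $E$ or a coordinate of $\lambda$. Iterating the equations of motion on $|\tau|\le T$ gives

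$$\Delta\varphi=\int\{\varphi,V_t\}\,dt+\iint_{t_0<t}\{\{\varphi,V_t\},V_{t_0}\}\,dt_0\,dt+\mathcal R,\tag{6}$$

where $\mathcal R$ is the corresponding triple integral, evaluated on the true orbit.

The bracket $\{\varphi,V_t\}$ contains no $E$-derivative, and each further bracket adds at most one. By (5), a factor with $k=0$ or $k=1$ is integrable on the whole axis, with tails $O(f\delta^{3/2})$ and $O(f\delta^{1/2})$ respectively. A factor with $k=2$ has integral $O(f\delta^{-1/2})$ over $|\tau|\le T$. It follows that:

- $\mathcal R=O(f^3\delta^{-1/2})$;
- linearizing the first-order term in $E$ costs $O(f\delta^2\delta^{-1/2})$;
- setting $E=0$ in the second-order terms costs $O(f^2\delta\,\delta^{-1/2})$;
- extending the integrals to infinity then costs $O(f\delta^{3/2})$.

All these errors are $O(f\delta^{3/2})$. The Jacobi identity now puts (6) in the Magnus form [13]

$$\varphi_{j+1}=\varphi+f\{\varphi,W_1\}+f^2\Big(\tfrac12\{\{\varphi,W_1\},W_1\}+\{\varphi,W_2\}\Big)+O(f\delta^{3/2}),\tag{7}$$

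with the right side evaluated at $y_j$. The same estimates, taken to first order, give for a returning electron

$$\theta_{j+1}=\theta_j-f\,\partial_EW_1+2\pi(-2E_{j+1})^{-3/2}+O(f\delta^{1/2}).\tag{8}$$

The generating functions are absolutely convergent integrals along the parabola $E=0$:

$$W_1=\int V_1\,dt+E\int\partial_EV_1\,dt,\qquad W_2=\int V_2\,dt+\frac12\iint_{t_0<t}\{V_1(t),V_1(t_0)\}\,dt_0\,dt.\tag{9}$$

For small $L$, treat the interval $|\tau|\le1$ in the original variables. The Kustaanheimo–Stiefel regularization [14] makes the flow over this interval analytic in $f$ and in the initial data. Composing it with the expansions on $1\le|\tau|\le T$ gives expansions of the form (7), (8), with continuous coefficients and uniform remainders. The coefficients have been identified for $L\ne0$. So (7) and (8) hold uniformly down to $L=0$.

## 3. Energy and angular momentum changes

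It remains to evaluate (9), and we may take $L>0$. Introduce

$$\mathbf e_3=\mathbf L/L,\quad \mathbf e_2=\mathbf e_3\times\mathbf e_1,\quad \epsilon_\pm=\tfrac12\boldsymbol\epsilon\cdot(\mathbf e_1\mp i\mathbf e_2),\quad \epsilon_0=\boldsymbol\epsilon\cdot\mathbf e_3,\quad x=L^2.$$

In this section $\mathbf r,\mathbf p$ denote the unperturbed motion. Put $z=\mathbf r\cdot(\mathbf e_1+i\mathbf e_2)$ and $dt=r\,du$. To first order in $E$, the parametric equations of the orbit are

$$z=\frac{(L+iu)^2}{2}+E\Big(\frac{iLu^3}{3}-\frac{x^2}{4}-\frac{u^4}{12}\Big),\qquad \tau=\frac{xu}{2}+\frac{u^3}{6}+E\Big(\frac{xu^3}{6}-\frac{x^2u}{4}+\frac{u^5}{60}\Big).\tag{10}$$

Along the Kepler motion

$$V_1=Z-\frac{dS}{dt},\qquad Z=\boldsymbol\alpha\cdot\mathbf r,\qquad S=\boldsymbol\alpha\cdot\mathbf p-\dot{\boldsymbol\alpha}\cdot\mathbf r-\dot{\boldsymbol\alpha}\cdot\nabla U.\tag{11}$$

### 3.1. First order

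In the term proportional to $e^{it}$, shift the contour to $\operatorname{Im}u=\eta$ with $0<\eta<L$. There $e^{i\tau}$ has Gaussian decay, so $dS/dt$ contributes nothing. Hence

$$W_1=\operatorname{Re}(\mathcal Ae^{i\theta}),\qquad \mathcal A=\epsilon_+A(L)+\epsilon_-A(-L),\qquad A(L)=i\int\partial_uz\;e^{i\tau}du.\tag{12}$$

Let $a(x)=2^{4/3}\pi\operatorname{Ai}(2^{-2/3}x)$, so that $a''=xa/4$. At $E=0$ the moments $\mu_k=\int u^ke^{i\tau}du$ satisfy

$$\mu_0=a,\qquad \mu_1=-2ia',\qquad \mu_{k+2}=2ik\mu_{k-1}-x\mu_k.$$

Substitution of (10) gives

$$A=A_0+EA_1,\qquad A_0=-2a'-La,\qquad A_1=\tfrac25\big[(1+3L^3+x^3)a+(4x+2L^5)a'\big].\tag{13}$$

This is the high-frequency form of the known first-order kick [3, 4].

### 3.2. Second order

By (11),

$$\{V_1(t),V_1(t_0)\}=\{Z(t),Z(t_0)\}-\partial_t\{S(t),Z(t_0)\}-\partial_{t_0}\{V_1(t),S(t_0)\}.\tag{14}$$

In (9) the last two terms integrate to terms on the diagonal $t=t_0$. These combine with $V_2$ into

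$$V_2+\tfrac12\{S,Z\}-\tfrac12\{V_1,S\}=-\tfrac12\boldsymbol\alpha^2-\tfrac12\frac{d}{dt}(\boldsymbol\alpha\cdot U''\dot{\boldsymbol\alpha}).$$

To control the boundary terms at infinity, put

$$u=\sigma+v,\qquad u_0=\sigma-v,\qquad v\ge0,\qquad \rho=x+\sigma^2.$$

Then $t-t_0=\rho v+v^3/3$ and $t+t_0=2\theta+x\sigma+\sigma^3/3+\sigma v^2$.

For the terms containing $e^{i(t+t_0)}$, shift $\sigma$ to $\mathbb R+i\eta$. Gaussian decay then removes the boundary terms, and the diagonal terms integrate to zero.

For the terms containing $e^{i(t-t_0)}$, integrate over $|\sigma|\le\sigma_0$ and take the $v$-integrals in the Abel sense. The phase has no stationary point in $v$. Repeated integration by parts therefore expands the integrals along the two sides $\sigma=\pm\sigma_0$ in one and the same series of integer powers of $\sigma$. The sides have opposite orientations, so together they contribute only odd powers of $\sigma_0$. So does the diagonal term, up to $o(1)$. The convergent integral (9) is thus the constant term, as $\sigma_0\to\infty$, of the integral of the first term of (14).

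Accordingly, for a polynomial $P(\sigma,v)$ define

$$\langle P\rangle=\text{constant term of}\int_{-\sigma_0}^{\sigma_0}\!d\sigma\int_0^\infty\!Pe^{i(\rho v+v^3/3)}dv,\qquad [P]=\int_{\mathbb R+i\eta}\!d\sigma\int_0^\infty\!Pe^{i(x\sigma+\sigma^3/3+\sigma v^2)}dv.$$

The brackets $\{\mathbf r(t),\mathbf r(t_0)\}$ form the matrix $-\partial\mathbf r/\partial\mathbf p_0$, and $dt\,dt_0=2rr_0\,d\sigma\,dv$. Hence

$$W_2=-\tfrac12\operatorname{Re}\langle\boldsymbol\epsilon\cdot D\bar{\boldsymbol\epsilon}\rangle-\tfrac12\operatorname{Re}\big(e^{2i\theta}[\boldsymbol\epsilon\cdot D\boldsymbol\epsilon]\big),\qquad D=rr_0\frac{\partial\mathbf r}{\partial\mathbf p_0}.\tag{15}$$

For a parabola, the Kepler transition matrix [15, §9.7] is

$$\frac{\partial\mathbf r}{\partial\mathbf p_0}=2v^2\big((\mathbf r-\mathbf r_0)\otimes\mathbf p_0-(\mathbf p-\mathbf p_0)\otimes\mathbf r_0\big)-\big(2\rho v^3+\tfrac65v^5\big)\mathbf p\otimes\mathbf p_0+(\rho v-v^3)\mathbb 1.\tag{16}$$

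Let the indices $\pm$ and $0$ denote contraction with $\mathbf e_1\pm i\mathbf e_2$ and $\mathbf e_3$, and put $\zeta=L+i\sigma$. Using $z=(L+iu)^2/2$ and $r\dot z=i(L+iu)$, one finds

$$\begin{aligned}D_{++}&=v^3(\zeta^2+v^2)(\zeta^2+\tfrac15v^2),\\ D_{+-}&=(\rho-v^2+2iLv)\big(\tfrac12\rho^2v+\tfrac3{10}v^5-iLv^2(\rho+v^2)\big),\\ D_{00}&=\tfrac14v(\rho-v^2)\big((\rho-v^2)^2+4xv^2\big).\end{aligned}\tag{17}$$

The components $D_{--}$ and $D_{-+}$ follow by $L\to-L$. The others vanish.

**The phase-independent part.** Terms odd in $\sigma$ drop out. Integration by parts in $v$ gives

$$\langle\rho P\rangle=\langle i\partial_vP-v^2P\rangle,$$

because the boundary term is a polynomial in $\sigma$, whose integral has no constant term. This rule reduces (17) to the integrals

$$I_k=\langle v^k\rangle=\sqrt\pi e^{i\pi/4}\int_0^\infty v^{k-1/2}e^{i(xv+v^3/3)}dv,\qquad I_{k+3}=i(k+\tfrac12)I_k-xI_{k+1}.$$

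The Gaussian integration over $\sigma$ is justified by turning the $v$-axis through $\pi/6$. The result is

$$\begin{aligned}\langle D_{++}\rangle&=-6I_1-24ixI_2+8x^2I_3-14iI_4+\tfrac{52}5xI_5+\tfrac{12}5I_7\\&=-\tfrac65I_1-\tfrac45ixI_2,\\ \langle D_{+-}\rangle&=7I_1+6ixI_2+10iI_4+\tfrac85iLI_6-\tfrac85I_7\\&=\tfrac25\big(-i(7L+2x^2)I_0+(7+20L^3+4x^3)I_1+i(18x+4L^5)I_2\big),\\ \langle D_{00}\rangle&=\tfrac{13}2I_1+3ixI_2+12iI_4-2xI_5-2I_7=2I_1.\end{aligned}\tag{18}$$

We now use the integral representation [16]

$$\operatorname{Ai}^2(\xi)+i\operatorname{Ai}(\xi)\operatorname{Bi}(\xi)=\frac{e^{i\pi/4}}{2\pi^{3/2}}\int_0^\infty t^{-1/2}e^{i(\xi t+t^3/12)}dt.$$

It shows that

$$I_k=(-i\partial_x)^k\big(\tfrac14a^2+iK\big),\qquad K(x)=2^{2/3}\pi^2\operatorname{Ai}(2^{-2/3}x)\operatorname{Bi}(2^{-2/3}x).$$

**The second harmonic.** The polynomials that enter $[\boldsymbol\epsilon\cdot D\boldsymbol\epsilon]$ are odd in $v$, and

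$$\int_0^\infty v^{2k+1}e^{i\sigma v^2}dv=\tfrac12k!\,(i/\sigma)^{k+1}.$$

The remaining integrals $J_k=\int_{\mathbb R+i\eta}\sigma^ke^{i(x\sigma+\sigma^3/3)}d\sigma$ satisfy $J_{k+2}+xJ_k=ikJ_{k-1}$. With this recurrence,

$$\begin{aligned}[D_{++}]&=4xJ_0+\tfrac{22}5iLJ_1+\tfrac i5(7+2L^3)J_{-1},\\ \tfrac12[D_{+-}+D_{-+}]&=-\tfrac85ixJ_{-3}-\tfrac35iJ_{-1},\qquad [D_{00}]=-iJ_{-1}.\end{aligned}\tag{19}$$

Put $\operatorname{Ai}_1(x)=\int_x^\infty\operatorname{Ai}$. With all arguments equal to $x$,

$$J_0=2\pi\operatorname{Ai},\quad iJ_1=2\pi\operatorname{Ai}',\quad iJ_{-1}=2\pi\operatorname{Ai}_1,\quad -iJ_{-3}=\pi(\operatorname{Ai}+x\operatorname{Ai}'+x^2\operatorname{Ai}_1).$$

Collecting (15), (18) and (19), we arrive at the first result.

**Theorem 1.** *For any polarization, and for $\lambda_j$ in any compact set (which may include $L=0$), the motion (1) obeys the map (7), (8) uniformly for $-\delta\le E_j<0$ and $f\le\delta\ll1$. Equation (7) holds also when the atom ionizes. The function $W_1$ is given by (12), (13), and*

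$$W_2=-\tfrac12B-\tfrac12\operatorname{Re}(Qe^{2i\theta}),\tag{20}$$

$$\begin{aligned}B&=|\epsilon_+|^2b(L)+|\epsilon_-|^2b(-L)+2\operatorname{Re}(\epsilon_+\bar\epsilon_-)\,b_1+2|\epsilon_0|^2K',\\ Q&=2\pi\big(\epsilon_+^2q(L)+\epsilon_-^2q(-L)+2\epsilon_+\epsilon_-q_1-\epsilon_0^2\operatorname{Ai}_1\big),\end{aligned}\tag{21}$$

*where, with all functions evaluated at $x=L^2$,*

$$\begin{aligned}b(L)&=\tfrac25\big((7L+2x^2)K+(7+20L^3+4x^3)K'+(18x+4L^5)K''\big),\\ b_1&=-\tfrac25(3K'+2xK''),\\ q(L)&=4x\operatorname{Ai}+\tfrac{22}5L\operatorname{Ai}'+\tfrac15(7+2L^3)\operatorname{Ai}_1,\\ q_1&=\tfrac45x(\operatorname{Ai}+x\operatorname{Ai}')+\tfrac15(4x^3-3)\operatorname{Ai}_1.\end{aligned}\tag{22}$$

In terms of the relative frequency $s=(-2E_j)^{-3/2}$, the error in (7) is $O(f/s+f^{5/2})$.

### 3.3. Limiting cases

For a rectilinear orbit along a linearly polarized field ($L=0$, $\boldsymbol\epsilon=\mathbf e_1$),

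$$E_{j+1}=E_j-f(k_0+k_1E_j)\sin\theta_j+f^2\Big(\frac{4\pi}{5\sqrt3}+\frac{4\pi}{15}\sin2\theta_j\Big)+O(f\delta^{3/2}).\tag{23}$$

Here $k_0=-2a'(0)\approx2.58$ and $k_1=\frac25a(0)\approx1.12$ reproduce the high-frequency kick of [1, 4].

For large $L$ one has $K=\pi x^{-1/2}\big(1+\frac58x^{-3}+O(x^{-6})\big)$, and the asymptotics may be differentiated. Therefore

$$b(\pm L)\sim\pi L^{-3},\qquad b_1\sim-\tfrac{21}4\pi L^{-9}.\tag{24}$$

Up to powers of $L$, the amplitude $\mathcal A$ is $O(e^{-L^3/3})$ and $Q$ is $O(e^{-2L^3/3})$. The leading term of $W_2$ is $-\pi(1-3|\epsilon_0|^2)/(4L^3)$. As a check, this equals the integral along the parabola of the averaged Kramers–Henneberger potential $\frac14\boldsymbol\epsilon\cdot U''\bar{\boldsymbol\epsilon}$.

## 4. Diffusion of the angular momentum

We consider three cases in which symmetry restricts $\lambda$ to a surface $\Lambda$. Its canonical coordinates are $L$ and the pericenter angle $g$. In each case, after a common phase is removed and the origin of $g$ is chosen suitably, $\epsilon_\pm=\kappa_\pm e^{\pm ig}$.

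**(a)** *Two-dimensional atom in any field that is not circularly polarized.* Here $\boldsymbol\epsilon=(\epsilon_x,i\epsilon_y,0)$ with $\epsilon_x>|\epsilon_y|$. The momentum $L$ takes all real values, $\kappa_\pm=\frac12(\epsilon_x\pm\epsilon_y)$ and $\epsilon_0=0$.

**(b)** *Three-dimensional atom in a field linearly polarized along $z$, with $L_z=m\ne0$.* Here $\kappa_\pm=\frac12\sqrt{1-m^2/L^2}$ and $\epsilon_0^2=m^2/L^2$.

**(c)** *Three-dimensional atom in a circularly polarized field, $\boldsymbol\epsilon=(1,i,0)/\sqrt2$, with $L_z=m\ne0$.* Here $\kappa_\pm=(1\pm m/L)/\sqrt8$ and $\epsilon_0^2=-\frac12(1-m^2/L^2)$.

In (b) and (c), $\Lambda$ is the set $\{L_z=m\}$ modulo rotations about the $z$ axis. It is a smooth plane, covered by the coordinates $(L,g)$ except at the single point $L=|m|$. In (b), $L_z$ is conserved. In (c), $E+V+L_z$ is conserved, so $L_z=m+O(f^3)$ at all apocenters with $|E|\le f^3$. This deviation is smaller than the errors below.

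### 4.1. Steps along the threshold

Write $\mathcal A|_{E=0}=he^{i\chi}$ and $\psi=\theta+\chi$, so that $h$ is the kick amplitude. From $4a'^2-xa^2=\int_x^\infty a^2>0$ and $a'<0$, it follows that $A_0>0$ for all real $L$. Thus $\gamma_\pm=\kappa_\pm A_0(\pm L)$ are positive analytic functions of $L$, and

$$h^2=\gamma_+^2+\gamma_-^2+2\gamma_+\gamma_-\cos2g,\qquad \gamma_+\gamma_-=\kappa_+\kappa_-\int_x^\infty a^2.\tag{25}$$

At both $\psi=0$ and $\psi=\pi$, the function $W_2$ takes the value

$$w=-\tfrac12B-\tfrac12h^{-2}\operatorname{Re}(Q\bar{\mathcal A}^2).\tag{26}$$

Let $\lambda_j$ lie in a compact part of $\{h>0\}$, and let $|E_j|\le f^3$. Theorem 1 with $\delta=f$ gives

$$E_{j+1}=-fh\sin\psi+O(f^2).\tag{27}$$

Suppose that also $|E_{j+1}|\le f^3$. Then $\sin\psi=O(f)$, and $\cos\psi$ is close to a sign $\nu=\pm1$.

In canonical coordinates, (7) says that the increment of $(E,\lambda)$ equals the Hamiltonian vector field of $W=fW_1+f^2W_2$ at the point $y_*=y+\frac f2\{y,W_1\}$, up to $O(f^{5/2})$. Since $E_*=O(f^2)$, we may put $E_*=0$. The energy equation then gives $\partial_\theta W=O(f^{5/2})$ at $y_*$. So $\theta_*$ is within $O(f^{3/2})$ of a nondegenerate critical point of $W$ in $\theta$. At that point the $\lambda$-gradient of $W$ equals the gradient of the critical value, which is $\nu fh+f^2w+O(f^3)$. Consequently

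$$\lambda_{j+1}=\mathcal S_\nu(\lambda_j)+O(f^{5/2}),\tag{28}$$

where $\mathcal S_\nu$ is the time-one flow of the Hamiltonian $\nu fh+f^2w$ on $\Lambda$.

A run of $\lfloor t/f\rfloor$ steps (28) with the same sign follows the flow of $\pm h$ for time $t$, with error $O(f)$. A pair of steps with opposite signs is the time-one flow of $2f^2w$, up to $O(f^{5/2})$. Hence $\lfloor t/2f^2\rfloor$ such pairs follow the flow of $w$ for time $t$, with error $O(f^{1/2})$. Both estimates are Gronwall's inequality for the smooth flows of $h$ and $w$, and no derivative of the remainder is needed.

### 4.2. Destruction of the approximate integral

Let $\Lambda^*$ be the open set where $h>0$ and $dh\ne0$, with the point $L=|m|$ removed in cases (b) and (c). By (25), the other excluded points have $\sin2g=0$ and are critical points of $(\gamma_+\pm\gamma_-)^2$. These analytic functions of $L$ tend to zero at infinity. They do not vanish identically, since $\gamma_+/\gamma_-\to0$ as $L\to+\infty$. So the excluded set is countable, and $\Lambda^*$ is connected and dense.

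We claim that *$w$ is not constant on any arc of a level curve $h=h_0>0$.* On such an arc $L$ varies, and

$$\cos2g=\Gamma(L)=\frac{h_0^2-\gamma_+^2-\gamma_-^2}{2\gamma_+\gamma_-}.$$

The function (26) is a quadratic polynomial in $\cos2g$ once $h=h_0$ is fixed. Substituting $\Gamma(L)$ gives a function $\tilde w(L)$ that is analytic on the *whole* range of $L$, including the part where $|\Gamma|>1$. If $w$ were constant on the arc, $\tilde w$ would be constant everywhere.

As $L\to+\infty$, however, $\Gamma$ is of exact order $L^2e^{2L^3/3}$. The coefficients of the polynomial $\operatorname{Re}(Q\bar{\mathcal A}^2)$ are $O(L^Ne^{-4L^3/3})$ for some $N$, so this term grows at most like a power of $L$. The part of $B$ that does not depend on $g$ is bounded. By (24), the remaining term $2\kappa_+\kappa_-b_1\Gamma$ is of exact order $L^{-7}e^{2L^3/3}$. Thus $\tilde w$ is unbounded, which proves the claim.

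It follows that every trajectory of the flow of $h$ in $\Lambda^*$ contains points where $\{h,w\}\ne0$. At these points the vector fields of $h$ and $w$ are independent.

Call a *path* a finite succession of flows of $h$, $-h$ and $w$, each for a positive time, that stays in $\{h>0\}$. We show that *from any point of $\Lambda^*$ a path leads into any nonempty open set.* The recurrence argument is of a type standard in control theory [17].

By the independence just proved, the set reachable from the given point has nonempty interior. Let $\mathcal C$ be the closure of this interior in $\{h>0\}$. It is invariant under the flows of $\pm h$ and the forward flow of $w$. By the Lie–Trotter formula it is also forward invariant under the flow of $h+\beta w$ for $\beta>0$.

The sets $\{h\ge h_0\}$ with $h_0>0$ are compact. So, for small $\beta$, the trajectories of $h+\beta w$ starting in a given compact part of $\{h>0\}$ remain in a compact set. This flow preserves area, so its recurrent points are dense there. The backward trajectory of a recurrent point lies in the closure of its forward trajectory. Hence $\mathcal C$ is invariant under the backward flow of $h+\beta w$ as well. Since $-\beta w=h-(h+\beta w)$, it is invariant under the backward flow of $w$.

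Independence now shows that $\mathcal C\cap\Lambda^*$ is open. It is also closed in $\Lambda^*$ and nonempty, so it equals $\Lambda^*$, as required.

### 4.3. Construction of the orbits

Take nonempty open sets $O_1,\dots,O_k\subset\Lambda$ and closed discs $\mathcal D_i\subset O_i\cap\Lambda^*$. By compactness, finitely many paths suffice to lead every point of each disc into the interior of any prescribed disc. By Section 4.1, for small $f$ the same is achieved by $O(f^{-2})$ steps (28) with suitable signs, whatever the remainders are.

It remains to realize a prescribed sequence of signs by a true orbit. We use nested arcs, as in the theory of oscillatory motions [18]. Suppose that $\Sigma_j$ is a half-open arc of initial data such that:

1. $-f^3\le E_j<0$ on $\Sigma_j$;
2. at the open end, $E_j\to0$, $\theta_j\to\infty$ and $\lambda_j\to\lambda_j^*$;
3. $\lambda_j$ stays within $f^3$ of $\lambda_j^*$.

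For $\Sigma_0$ take apocenter data at $t=0$, with fixed $\lambda_0$ and $E_0\to0^-$.

The phase $\psi$ tends to infinity along $\Sigma_j$. For either sign $\nu$ there is therefore a compact subarc on which $\psi$ runs through an interval of length $\pi$ whose center has $\cos\psi=\nu$. By (27), the continuous function $E_{j+1}$ changes sign on this subarc. Move from the end where it is negative to its first zero, and let $\Sigma_{j+1}$ be a short half-open arc ending at that zero.

Properties 1–3 hold on $\Sigma_{j+1}$, by the continuity established in Section 2.1 and by (8). The points $\lambda_j^*$ and $\lambda_{j+1}^*$ satisfy (28) with the chosen sign. The closure of $\Sigma_{j+1}$ is a compact subset of $\Sigma_j$, so all the arcs have a common point. This point gives the required orbit. To ionize the atom at some step, take instead the end of the subarc where $E_{j+1}>0$.

The order $f^{-2}$ cannot be improved. If $E=O(f)$ and $h$ is bounded away from zero, (7) gives

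$$\Delta E=-fh\sin\psi+O(f^2),\qquad \Delta h=-fh\sin\psi\,\{h,\chi\}+O(f^2).$$

Thus $h-E\{h,\chi\}$, which differs from $h$ by $O(f)$, changes by only $O(f^2)$ per revolution. We have proved the second result.

**Theorem 2.** *In each of the cases (a), (b), (c), let $O_1,\dots,O_k$ be nonempty open subsets of $\Lambda$. There are constants $f_0,C>0$ with the following property. For every $0<f<f_0$ and every sequence $i_1,i_2,\dots$ of indices, some orbit of (1) with $-f^3\le E_j<0$ visits $O_{i_1},O_{i_2},\dots$ in this order, with at most $Cf^{-2}$ revolutions between successive visits. If the sequence is finite, the orbit can be chosen to ionize at the first pericenter passage after the last visit.*

*Conversely, along any orbit with $E_j=O(f)$, the amplitude $h$ needs at least a constant times $f^{-2}$ revolutions to pass between two given distinct positive values.*

In particular, an arbitrarily weak linearly polarized field can reverse the rotation of the two-dimensional atom. It can also carry the total angular momentum of the three-dimensional atom between neighborhoods of any two values above $|m|$. The exclusion of circular polarization in case (a) is necessary, because there the conservation of $E+V\pm L$ fixes $L$ near the threshold.

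## 5. Conclusion

The energy and angular momentum changes of the hydrogen atom near the ionization threshold have been obtained to second order in the field, for any orientation and polarization, with a controlled error. The second-order term makes the approximate integral of the first-order map fail on the scale of $f^{-2}$ revolutions, and in cases (a)–(c) it leaves no barrier other than those imposed by symmetry.

The second-order terms exceed the error bound for $s\gg1/f$, so the formulas do not replace those of [4] at moderate frequencies. Theorem 2 counts revolutions rather than physical time, and it does not estimate the probability of the diffusing orbits. For the three-dimensional atom in an elliptically polarized field it applies in the polarization plane, and diffusion over the whole four-dimensional space of $\lambda$ remains open.
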